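# Optimal Gevrey smoothing for the non-cutoff Boltzmann equation with soft potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the existence and smoothing theorem of He, Ji and Li for the inhomogeneous non-cutoff Boltzmann equation with large data. We enlarge the class of data and kernels, and we obtain the optimal short-time rates. We prove, for the nonlinear equation itself, that the Gevrey index $(2-\gamma)/(4s)$ for Gaussian tails cannot be lowered. For slowly decaying tails we find a better index than the one previously announced. In particular, when $\gamma+s\ge0$, a fixed polynomial weight suffices for Gevrey smoothing.

## 1. Introduction

We consider, on $\mathbb T^3\times\mathbb R^3$ with $\mathbb T=\mathbb R/2\pi\mathbb Z$,
$$\mathcal Tf:=\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad f|_{t=0}=f_{\rm in}.$$
We write $u$ for the velocity of the collision partner, and
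$$v'=\tfrac{v+u}2+\tfrac{|v-u|}2\sigma,\qquad u'=v+u-v',\qquad h'=h(v').$$
The angle between $\sigma\in\mathbb S^2$ and $v-u$ is $\theta$. The collision operator is
$$\langle Q(g,h),\phi\rangle=\lim_{\varepsilon\to0}\iiint_{\theta>\varepsilon}B\,g(u)h(v)\,\overline{(\phi'-\phi)}\,d\sigma\,du\,dv,\tag{1.1}$$
where $B=|v-u|^\gamma b(\cos\theta)$ and $\sin\theta\,b(\cos\theta)\simeq\theta^{-1-2s}\mathbf 1_{\theta\le\pi/2}$. Throughout,
$$0<s<1,\qquad -3<\gamma\le0,\qquad \gamma+2s>-\tfrac32 .$$
The smoothing estimates have the form
$$\|\partial_x^\alpha\partial_v^{\alpha'}f(t)\|\le C^{k+1}(k!)^r\,t^{-(1+\lambda)|\alpha|-\lambda|\alpha'|},\qquad k=|\alpha|+|\alpha'|.\tag{1.2}$$
Smaller $r$ and smaller $\lambda$ give stronger statements.

### 1.1 Previous results

He, Ji and Li [1] assume $\gamma<0$, $\gamma+2s>-1$, $e^{a_0\langle v\rangle^2}f_{\rm in}\in H^3_xL^2_v$, and density bounded below. They prove local existence, uniqueness, and (1.2) with
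$$r=\max\Big\{1,\frac{2-\gamma}{4s}\Big\}\quad\text{and any }\lambda>r .$$
They argue heuristically, on a toy model, that $r$ is sharp. For weights $e^{a\langle v\rangle^\beta}$ with $\frac\gamma2+s<\beta<2$, they announce without proof the index $\max\{1,\frac{\beta-\gamma}{2s\beta}\}$. To my knowledge, [1] is the best Gevrey result for large data and soft potentials.

For $0\le\gamma\le1$ and data near a Maxwellian, Chen, Li and Xu [2] obtained $r=\max\{1,\frac1{2s}\}$. Li, Liu and Wang [3] then reached $\lambda=\frac1{2s}$ in that setting. Both papers discuss sharpness through model equations.

With polynomial tails, Henderson, Snelson and Tarfulea [4] construct solutions for soft potentials from bounded data, with uniqueness for Hölder data. Li, Li and Xu [5] prove well-posedness in weighted $H^3_xL^2_v$ for $\gamma\ge0$, and remark that their argument extends to soft potentials. They leave open both the relaxation to $H^{3/2+}_x$ and Gevrey smoothing. He and Ji [6] show that polynomial tails can give only finite smoothing when $\gamma+2s<0$. For the homogeneous equation with $\gamma=0$, Gevrey smoothing under moment assumptions is proved in [7].

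### 1.2 Results

Fix $m>3/2$, $a>0$ and $0\le\beta\le2$. Put
$$W_a=\langle v\rangle^{10}e^{a\langle v\rangle^\beta},\qquad X=H^m_xL^2_v,\qquad \|f\|_{\mathcal X}=\|W_af\|_X .$$
The case $\beta=0$ is a polynomial weight. A datum $f_{\rm in}\in\mathcal X$ is *admissible* if $f_{\rm in}\ge0$ and $\rho_0:=\min_x\int f_{\rm in}\,dv>0$.

From now on $\|\cdot\|$ is the $L^2_v$ norm. For $u\in\mathbb R^3$ and $0<\tau\le1$, define
$$N_u(h)=\iint b\,|h'-h|^2\,d\sigma\,dv,\qquad |h|_*^2=N_0(h)+\|h\|_{H^s}^2,$$
$$\|h\|_{V_\tau}^2=|\langle v\rangle^{\gamma/2}h|_*^2+\tau^{-1}\|\langle v\rangle^{\beta/2}h\|^2 .$$
Let $V=V_1$, $\mathcal V_\tau=H^m_xV_\tau$ and $\mathcal V=\mathcal V_1$. A *solution* on $[0,T]$, $T\le1$, is a distributional solution such that
$$W_{a(1-t/2)}f\in C([0,T];X)\cap L^2(0,T;\mathcal V).$$

**Theorem A (well-posedness).** Every admissible datum has a nonnegative solution on some interval $[0,T]$, with density at least $\rho_0/2$. It is unique, even in the larger class defined with $\beta=0$.

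By continuity in time, the mass, energy and entropy bounds of [1] also hold after shrinking $T$.

**Theorem B (smoothing).** Take $(\kappa,\lambda)$ from any row whose condition holds, and put $r=\max\{1,1/\kappa\}$.

| Row | Condition | $\kappa$ | $\lambda$ |
|---|---|---|---|
| I | $\beta>0$ | $\dfrac{2s\beta}{\beta-\gamma}$ | $\dfrac1{2s}$ |
| II | $\gamma+s\ge0$ | $\gamma+2s$ | $\dfrac1{\gamma+2s}$ |
| III | $\beta>0$, $\gamma+s<0$ | $\dfrac{s\beta}{\beta-\gamma-s}$ | $\dfrac1s$ |

Then the solution of Theorem A satisfies (1.2) on $(0,T]$ in the norm $\|W_{a/2}\,\cdot\|_X$. The constant depends on the datum only through $\rho_0$ and $\|f_{\rm in}\|_{\mathcal X}$.

For the converse, write $f\in G^r_x$ if $\|\partial_x^\alpha f\|_{L^2_{x,v}}\le C^{|\alpha|+1}(|\alpha|!)^r$ for all $\alpha$. Say that a solution has property $E(r,\lambda)$ if (1.2) holds with $\alpha'=0$, in unweighted $L^2_{x,v}$, on some interval $(0,T']$.

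**Theorem C (optimality).** Let $f_\circ$ be admissible. There are $T>0$ and a closed convex set $\mathcal K\subset\mathcal X$ of admissible data, containing all nonnegative data near $f_\circ$, whose solutions exist on $[0,T]$. For all data in a residual (hence dense) subset of $\mathcal K$, the following hold.

1. $E(r',\lambda')$ fails for every $r'>0$ and every $\lambda'<\frac1{2s}$.
2. Take $(\kappa,\lambda)$ from row I with $\beta\ge\gamma+2s$, or from row II with $\beta<\gamma+2s$. Then $E(1/\kappa,\lambda')$ fails for every $\lambda'<\lambda$. Moreover,
$$f(t)\notin G^{r'}_x\qquad\text{for all }r'<1/\kappa$$
at every rational $t\in(0,T]$. If $\beta>0$ and $\kappa<1$, this holds at every $t\in(0,T]$.

### 1.3 What is new

- **Optimal rates.** For the data of [1], the condition $\lambda>\max\{1,\frac{2-\gamma}{4s}\}$ is replaced by the strictly smaller value $\lambda=\frac1{2s}$, and this value is best possible.
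- **Sharpness of the index.** The index of [1] is optimal whenever $4s\le2-\gamma$. This includes every soft inverse power law, for which $\gamma+4s=1$.
- **Wider hypotheses.** We replace $H^3_x$ by $H^{3/2+}_x$, and $\gamma+2s>-1$ by $\gamma+2s>-\frac32$. All weights with $0\le\beta\le2$ are allowed.
- **A second smoothing mechanism.** If $\gamma<0$ and $\beta<\gamma+2s$, rows II and III give a larger $\kappa$ than the value announced in [1]. Row II needs no exponential decay. The gain comes from the loss of speed, of size $|v|\theta^2$, in a grazing collision.

I do not prove that analyticity is optimal when $\kappa>1$, or that row III is optimal. Uniqueness is proved in the energy class above. In [1] it is stated in $L^\infty_tH^3_xL^2_v$ and proved by a Gaussian-weighted energy estimate.

**Borrowed ideas.** Section 2 proves variants of the anisotropic estimates of [9, 10], using the Fourier argument of [8] and an averaging device from [11]. Decreasing exponential weights appear in [1, 12], and the rescaled Sobolev norm adapts a device of [1]. Freezing the coefficient follows [13], and the parameter trick follows [14]. The vector fields modify those of [2, 3], with a sign structure as in [15].

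## 2. Estimates on the collision operator

Write $c_\theta=\cos\frac\theta2$ and $s_\theta=\sin\frac\theta2$, and let $\varphi$ be the azimuth of $\sigma$. The vector $v'-u$ has length $c_\theta|v-u|$ and makes the angle $\theta/2$ with $v-u$. The vector $v'-v$ has length $s_\theta|v-u|$ and makes the angle $(\pi-\theta)/2$ with $u-v$. For fixed $\theta$, polar coordinates therefore give
$$\iint h'\,d\varphi\,dv=2\pi c_\theta^{-3}\int h,\qquad \iint h'\,d\varphi\,du=2\pi s_\theta^{-3}\int h.\tag{2.1}$$
Signed integrals are first computed with $b\mathbf 1_{\theta>\varepsilon}$. All upper bounds below are uniform in $\varepsilon$.

### 2.1 A fixed collision partner

Let $\mathfrak q_u(h,\phi)=\iint b\,h\,\overline{(\phi'-\phi)}\,d\sigma\,dv$.

**Lemma 1.**

(a) $|\mathfrak q_u(h,\phi)|^2\lesssim(N_u(h)+\|h\|^2)(N_u(\phi)+\|\phi\|^2)$.

(b) If $h$ is supported in $R/2\le|v|\le2R$, then $R^s\|h\|^2_{\dot H^{s/2}}\lesssim N_0(h)+\|h\|^2$.

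(c) $N_u(h)\lesssim\langle u\rangle^{2s}|h|_*^2$.

(d) Let $g\ge0$ be supported in $|u|\le R$, with $\int g\ge\rho_0$ and $\|g\|\le M$. Then
$$|h|_*^2\le C(R,\rho_0,M)\Big(\int g(u)N_u(h)\,du+\|h\|^2\Big).$$

*Proof.* By (2.1),
$$\operatorname{Re}\mathfrak q_u(h,h)=-\tfrac12N_u(h)+\tfrac12\|h\|^2\int b\,(c_\theta^{-3}-1)\,d\sigma.\tag{2.2}$$

For (a) and (b), translate to $u=0$. Put $\tilde h(y,\omega)=e^{3y/2}h(e^y\omega)$. Let $\tilde h_l(\zeta)$ be the Fourier transform in $y$ of its spherical harmonic component of degree $l$. By the Funk–Hecke formula, taking the azimuthal mean of $h'$ multiplies $\tilde h_l(\zeta)$ by $c_\theta^{-3/2+i\zeta}P_l(c_\theta)$, where $P_l$ is the Legendre polynomial. Hence $h\mapsto\int b(h'-h)\,d\sigma$ has multiplier $-\mathfrak m+O(1)$, with
$$\mathfrak m(\zeta,l)=\int b\,\big(1-c_\theta^{i\zeta}P_l(c_\theta)\big)\,d\sigma .$$
By (2.2),
$$N_0(h)+\|h\|^2\simeq\sum_l\int(1+\operatorname{Re}\mathfrak m)\,\|\tilde h_l(\zeta)\|^2_{L^2(\mathbb S^2)}\,d\zeta .$$

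Since $|P_l|\le1$ and $|\log c_\theta|\simeq\theta^2$,
$$|\operatorname{Im}\mathfrak m|\lesssim\int\theta^{-1-2s}\min(1,|\zeta|\theta^2)\,d\theta\lesssim|\zeta|^s .$$
The real part of $1-c_\theta^{i\zeta}P_l(c_\theta)$ is at least $1-|\cos(\zeta\log c_\theta)|$, which is $\gtrsim\zeta^2\theta^4$ when $|\zeta|\theta^2$ is small. It is also at least $1-|P_l(c_\theta)|$. This is $\gtrsim l^2\theta^2$ when $l\theta$ is small, because $P_l'(1)=l(l+1)/2$ and $|P_l''|\lesssim l^4$. Integrating,
$$1+\operatorname{Re}\mathfrak m\gtrsim|\zeta|^s+l^{2s}.$$
Thus $\mathfrak m$ and its angular truncations are $O(1+\operatorname{Re}\mathfrak m)$, which proves (a). The same bound controls the $H^{s/2}(\mathbb R\times\mathbb S^2)$ norm of $\tilde h$. This proves (b) for $R=1$, and scaling gives all $R$.

For (c) and (d), put $\eta^\pm=(\eta\pm|\eta|\sigma)/2$, with $\theta$ now the angle between $\eta$ and $\sigma$. Bobylev's identity (see [8]) reads
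$$\mathfrak q_u(h,h)=\iint b\,\big(e^{-iu\cdot\eta^-}\hat h(\eta^+)-\hat h(\eta)\big)\overline{\hat h(\eta)}\,d\sigma\,d\eta .$$
Taking real parts and using (2.1) and (2.2), we get
$$N_u(h)=\iint b\,|\hat h(\eta^+)-e^{iu\cdot\eta^-}\hat h(\eta)|^2\,d\sigma\,d\eta .$$
Set $I_z=\iint b\,|e^{iz\cdot\eta^-}-1|^2|\hat h(\eta)|^2\,d\sigma\,d\eta$. The triangle inequality and $|\eta^-|=s_\theta|\eta|$ give
$$N_u\le2N_{\tilde u}+2I_{u-\tilde u},\qquad I_{u-\tilde u}\le2N_u+2N_{\tilde u},\qquad I_z\lesssim|z|^{2s}\|h\|_{H^s}^2.\tag{2.3}$$
This proves (c).

In (d), Cauchy–Schwarz shows that every slab of a small fixed width carries $g$-mass at most $\rho_0/2$. Hence
$$\iint g(u)g(\tilde u)\,|e^{i(u-\tilde u)\cdot z}-1|^2\,du\,d\tilde u\gtrsim|z|^2\qquad(|z|\le1/R).$$
Also $\int_{|\eta^-|\le1/R}b\,|\eta^-|^2d\sigma\gtrsim|\eta|^{2s}$ for $|\eta|\ge1$. Averaging the second inequality of (2.3) against $g\otimes g$ therefore bounds $\|h\|_{H^s}^2$. The first inequality then bounds $N_0(h)$. ∎

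### 2.2 The space $V$

Put $S_Rh(v)=\int_{|z|\le R}|h(v+z)-h(v)|^2|z|^{-3-2s}dz$. For $\gamma'\in\{0,\gamma\}$,
$$\iint_{|v-u|\le R}|v-u|^{\gamma'}b\,|h'-h|^2\,d\sigma\,dv\lesssim\int_{|v-u|\le R}|v-u|^{\gamma'+2s}S_Rh\,dv.\tag{2.4}$$
To see this, let $\ell=|v'-v|$ and $o(v,\ell)=\ell^{-3}\int_{|z|\le\ell}|h(v+z)-h(v)|^2dz$. Averaging over the ball with diameter $[v,v']$ gives $|h'-h|^2\lesssim o(v,\ell)+o(v',\ell)$. In the first term, integrate in $\theta$ using $\ell=s_\theta|v-u|$. In the second, use $\ell=\tan\frac\theta2\,|v'-u|$ and apply (2.1) first.

**Lemma 2.**

(a) If $\sum_j(|\chi_j|^2+\langle v\rangle^2|\nabla\chi_j|^2)\lesssim1$, then $\sum_j|\chi_jh|_*^2\lesssim|h|_*^2$.

(b) $C_c^\infty$ is dense in $V$, and $\|h_\pm\|_V\lesssim\|h\|_V$ for real $h$.

(c) Translations are bounded on $V$.

*Proof.* When $u=0$, the segment $[v,v']$ has length at most $\theta|v|$ and stays at distance at least $|v|/\sqrt2$ from the origin. So $\sum_j|\chi_j'-\chi_j|^2\lesssim\theta^2$. This handles $N_0$ in (a). The $H^s$ part follows by interpolation between $L^2$ and $H^1$.

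By the same bound and dominated convergence, cutoffs $\chi(v/n)h$ converge to $h$ in $V$. On functions with fixed compact support, the $V$ and $H^s$ norms are equivalent by (2.4). This gives density. The bound for $h_\pm$ follows by writing the $H^s$ norm with differences.

Part (c) follows from (a), Lemma 1(c), and $N_0(h(\cdot+z))=N_z(h)$. ∎

In particular, multiplication by $e^{-c\langle v\rangle^\beta}$ is bounded on $V$, uniformly in $c\ge0$. So every solution also belongs to the class defined with $\beta=0$.

Choose $0<s'<\min(s,3/4)$ with $\gamma+2s'>-3/2$, and define the lower-order norm
$$\|h\|_\flat=\|\langle v\rangle^{\gamma/2}h\|_{H^{s'}}+\|\langle v\rangle^{\beta s/2}h\|.$$
By interpolation, for every $\epsilon>0$,
$$\|h\|_\flat\le\epsilon\|h\|_V+C_\epsilon\|h\|.\tag{2.5}$$
Define also
$$J(g,h)=\iint|g(u)|\,|v-u|^\gamma\langle v\rangle^{\beta s}|h(v)|^2\,du\,dv,$$
$$E_u(h)=\iint B|h'-h|^2\,d\sigma\,dv+\int|v-u|^\gamma|h|^2\,dv .$$

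**Lemma 3.** We have
$$J(g,h)\lesssim\|\langle u\rangle^5g\|\,\|h\|_\flat^2,\qquad \int|g(u)|E_u(h)\,du\lesssim\|\langle u\rangle^{10}g\|\,\|h\|_V^2,\tag{2.6}$$
$$|\langle Q(g,h),\phi\rangle|\lesssim\|\langle u\rangle^{10}g\|\,\|h\|_V\|\phi\|_V.\tag{2.7}$$
If $g\ge0$, $\int g\ge\rho_0$ and $\|\langle u\rangle^{10}g\|\le M$, then, with constants depending on $\rho_0$ and $M$,
$$\operatorname{Re}\langle Q(g,h),h\rangle\le-c\,|\langle v\rangle^{\gamma/2}h|_*^2+C\|h\|_\flat^2.\tag{2.8}$$

*Proof.* By density we may take $h,\phi\in C_c^\infty$. Put $H=\langle v\rangle^{\gamma/2}h$.

The region $|v-u|\ge1$ contributes at most $\|g\|_{L^1}\|h\|_\flat^2$ to $J$. On $|v-u|\le1$ we have $\langle v\rangle^{\beta s}\lesssim\langle u\rangle^5\langle v\rangle^\gamma$. Young's inequality bounds this part by a constant times
$$\|\langle u\rangle^5g\|\ \big\||z|^\gamma\big\|_{L^q(|z|\le1)}\|H\|_{L^p}^2,\qquad \frac1p=\frac12-\frac{s'}3,\quad\frac1q=\frac12+\frac{2s'}3 .$$
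The middle factor is finite by the choice of $s'$, and $H^{s'}\subset L^p$. This bounds $J$, and with it the second term of $E_u$.

Since $|v'-v|\lesssim\theta\langle u\rangle\langle v\rangle$, we have $|(\langle v'\rangle/\langle v\rangle)^{|\gamma|/2}-1|\lesssim\theta\langle u\rangle^{3/2}$. With (2.1) this gives
$$\iint b\,\big|\langle v\rangle^{\gamma/2}(h'-h)-(H'-H)\big|^2d\sigma\,dv\lesssim\langle u\rangle^3\|H\|^2.\tag{2.9}$$
For $|v-u|\ge1$ we have $|v-u|^\gamma\lesssim\langle u\rangle^3\langle v\rangle^\gamma$. By (2.9) and Lemma 1(c), this part of $\iint B|h'-h|^2$ is $O(\langle u\rangle^6|H|_*^2)$. For $|v-u|\le1$, combine (2.4) with
$$\int_{|v-u|\le1}|g(u)|\,|v-u|^{\gamma+2s}du\lesssim\langle v\rangle^\gamma\|\langle u\rangle^3g\|,\qquad\int\langle v\rangle^\gamma S_1h\,dv\lesssim\|H\|_{H^s}^2.$$
The first of these uses $\gamma+2s>-3/2$. This proves (2.6).

Let $k_u=|v-u|^{\gamma/2}$, so that $k_u'=c_\theta^{\gamma/2}k_u$. Then
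$$\iint B\,h\,\overline{(\phi'-\phi)}\,d\sigma\,dv=\mathfrak q_u(k_uh,k_u\phi)+O(\|k_uh\|\,\|k_u\phi\|),$$
and $N_u(k_uh)+\|k_uh\|^2\lesssim E_u(h)$. Lemma 1(a) and (2.6) give (2.7).

Finally, (2.1) gives
$$\operatorname{Re}\langle Q(g,h),h\rangle=-\tfrac12\iiint B\,g(u)|h'-h|^2+O(J(g,h)).$$
Keep only $|u|\le R$, where $R=R(\rho_0,M)$ is chosen so that this ball has $g$-mass at least $\rho_0/2$. There $|v-u|^\gamma\gtrsim\langle v\rangle^\gamma$. Now (2.9) and Lemma 1(d) give (2.8). ∎

### 2.3 Weights

For $W=W_{a'}$ with $0\le a'\le a$, put $\Gamma(G,H)=W\,Q(G/W,H/W)$.

**Proposition 4.** Uniformly in $a'$,
$$|\langle\Gamma(G,H),\phi\rangle|\lesssim\|G\|\,\|H\|_V\|\phi\|_V.\tag{2.10}$$
If $G\ge0$, $\int G/W\ge\rho_0$ and $\|G\|\le M$, then, uniformly also in $0<\tau\le1$,
$$\operatorname{Re}\Big\langle\frac a{2\tau}\langle v\rangle^\beta H-\Gamma(G,H),H\Big\rangle\ge c\|H\|_{V_\tau}^2-C\|H\|^2.\tag{2.11}$$

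*Proof.* Put $g=G/W$ and $\varrho=W(v')/W(v)-1$. Then
$$\langle\Gamma(G,H)-Q(g,H),\phi\rangle=\iiint B\,g(u)H\varrho\,\overline{\phi'} .$$
By Lemma 3 and (2.5), it suffices to bound this integral by $C\|G\|\,\|H\|_\flat\|\phi\|_V$. Let $A=\langle u\rangle\langle v\rangle^{\beta/2}$.

*Small angles, $\theta\le1/(4A)$.* For a suitable origin of the azimuth,
$$\Delta:=|v'|^2-|v|^2=s_\theta^2(|u|^2-|v|^2)+\sin\theta\,|v\wedge u|\cos\varphi .$$
With $y=\langle v\rangle^2$, this gives $|\Delta|\le y/2$ and $y^{\beta/2-1}|\Delta|\lesssim\theta A$. Write $W=e^{\psi(y)}$, where $|\psi^{(j)}(y)|\lesssim y^{\beta/2-j}$ for $j=1,2$. Taylor's formula gives
$$|\varrho|\lesssim\theta A,\qquad \varrho=\psi^{(1)}(y)\sin\theta\,|v\wedge u|\cos\varphi+O(\theta^2A^2).$$
The leading term has zero azimuthal mean. So on this region $\int b\varrho^2d\sigma+|\int b\varrho\,d\sigma|\lesssim A^{2s}$. Write $\phi'=(\phi'-\phi)+\phi$ and apply Cauchy–Schwarz. The contribution is at most a constant times
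$$J(\langle u\rangle^2g,H)^{1/2}\Big(\int|g|E_u(\phi)\,du+J(\langle u\rangle^2g,\phi)\Big)^{1/2},$$
and (2.6) applies.

*Large angles, $\theta>1/(4A)$.* We have $\langle v'\rangle\le\langle v\rangle+\theta\langle u\rangle$ and $\langle v'\rangle^\beta\le\langle v\rangle^\beta+\langle u\rangle^\beta$. Therefore
$$|g(u)\varrho|\lesssim|G(u)|\Big(\langle u\rangle^{-10}+\theta^{10}\langle v\rangle^{-10}\mathbf 1_{|v-u|\ge1}\Big),$$
where the indicator is allowed because $\langle u\rangle\simeq\langle v\rangle$ for $|v-u|\le1$.

For the first term, use Cauchy–Schwarz to separate $H$ from $\phi'$. In the factor containing $\phi'$, use $A\lesssim\langle u\rangle^2\langle v'\rangle^{\beta/2}$ and (2.1). The result is at most a constant times
$$J(\langle u\rangle^{-6}G,H)^{1/2}J(\langle u\rangle^{-6}G,\phi)^{1/2}\lesssim\|G\|\,\|H\|_\flat\|\phi\|_\flat .$$
In the second term $|v-u|^\gamma\le1$. Fix $v$, apply Cauchy–Schwarz in $(u,\sigma)$, and use the second identity of (2.1). Since $\int b\,\theta^{10}s_\theta^{-3}d\sigma<\infty$, the contribution is at most a constant times
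$$\|G\|\,\|\phi\|\,\|\langle v\rangle^{-10}H\|_{L^1}\lesssim\|G\|\,\|H\|\,\|\phi\|.\qquad∎$$

These bounds are uniform in the angular truncation, and the limit (1.1) exists for test functions. Hence it exists for all functions in (2.10). In particular, the meaning of $Q$ does not depend on the weight.

Write $\mathcal V^*=H^m_xV^*$.

**Corollary 5.** We have $\|\Gamma(G,H)\|_{\mathcal V^*}\lesssim\|G\|_X\|H\|_{\mathcal V}$. Given $\rho_0$ and $M$, there is an equivalent inner product on $H^m_x$ for which
$$\operatorname{Re}\Big\langle\frac a{2\tau}\langle v\rangle^\beta H-\Gamma(G,H),H\Big\rangle_X\ge c\|H\|^2_{\mathcal V_\tau}-C\|H\|_X^2\tag{2.12}$$
whenever $G\ge0$, $\|G\|_X\le M$, and $\int G/W\,dv\ge\rho_0$ for all $x$.

*Proof.* The first claim follows from (2.10) by Fourier series in $x$, since $m>3/2$.

For the second, use the norm $\|P_\epsilon\cdot\|_{L^2_x}$ with $P_\epsilon=\langle\epsilon D_x\rangle^m$. Fix $0<d<\min(1,m-3/2)$. Then
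$$|\langle\epsilon k\rangle^m-\langle\epsilon j\rangle^m|\lesssim(\epsilon|k-j|)^m+(\epsilon|k-j|)^d\langle\epsilon j\rangle^m .$$
Moreover $\sum_j\|\hat H(j)\|_V\lesssim\epsilon^{-3/2}\|P_\epsilon H\|_{L^2_xV}$ and $\sum_k|k|^d\|\hat G(k)\|\lesssim M$. Young's inequality yields
$$\|P_\epsilon\Gamma(G,H)-\Gamma(G,P_\epsilon H)\|_{L^2_xV^*}\lesssim\epsilon^dM\|P_\epsilon H\|_{L^2_xV}.$$
Apply (2.11) to $P_\epsilon H$ at each $x$, and take $\epsilon$ small. ∎

### 2.4 Ellipticity uniform in velocity

**Lemma 6.** Let $\kappa,\lambda,r$ be as in Theorem B, and let $\Lambda=\langle\tau^\lambda D_v\rangle$. Then, uniformly for $0<\tau\le1$,
$$\tau^{-1}\|\Lambda^{1/(2r)}h\|^2\lesssim\|h\|^2_{V_\tau}.$$

*Proof.* Take a dyadic partition $\sum_{j\ge0}\chi_j^2=1$ in $v$, and put $h_j=\chi_jh$ and $R_j=2^j$. Lemma 2(a) gives $\sum_jR_j^\gamma|h_j|_*^2\lesssim|\langle v\rangle^{\gamma/2}h|_*^2$. By Lemma 1(b), and $|\eta|^s\le1+|\eta|^{2s}$ for $j=0$,
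$$\sum_j\int\Big[R_j^\beta+\tau R_j^\gamma|\eta|^{2s}+\tau R_j^{\gamma+s}|\eta|^s\Big]|\hat h_j|^2\,d\eta\lesssim\tau\|h\|_{V_\tau}^2 .$$
The bracket is at least $1$. It also dominates any weighted geometric mean of two of its terms. Use terms one and two for row I, two and three for row II, and one and three for row III. In each case the mean in which $R_j$ cancels equals $(\tau^\lambda|\eta|)^\kappa$. Hence $\sum_j\|\Lambda^{1/(2r)}h_j\|^2\lesssim\tau\|h\|^2_{V_\tau}$.

The map $(h_j)\mapsto\sum_j\chi_jh_j$ is bounded from $\ell^2$ sequences for the norms $\|\cdot\|$ and $\|\Lambda\cdot\|$, uniformly in $\tau$. Interpolation finishes the proof. ∎

## 3. Proof of Theorem A

Let $\mathcal E_T=\{F\in L^2(0,T;\mathcal V):\mathcal TF\in L^2(0,T;\mathcal V^*)\}$, and write $\|F\|_T=\|F\|_{L^\infty X}+\|F\|_{L^2\mathcal V}$.

**Lemma 7.**

(a) We have $\mathcal E_T\subset C([0,T];X)$ and $\frac d{dt}\|F\|_X^2=2\operatorname{Re}\langle\mathcal TF,F\rangle_X$. For real $F$ and $F_-=\max(-F,0)$, we also have $\frac d{dt}\|F_-\|^2_{L^2_{x,v}}=-2\langle\mathcal TF,F_-\rangle_{L^2_{x,v}}$.

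(b) Let $\mathcal A(t):\mathcal V\to\mathcal V^*$ be weakly measurable and uniformly bounded, with $\operatorname{Re}\langle\mathcal AH,H\rangle_X\ge c\|H\|_{\mathcal V}^2-C\|H\|_X^2$. Then $\mathcal TF+\mathcal AF=S$, $F(0)=F_0$, has a unique solution in $\mathcal E_T$. Uniformly for $T\le1$,
$$\|F\|_T\lesssim\|F_0\|_X+\|S\|_{L^2\mathcal V^*}.$$

*Proof.* Cutoffs in $v$ and mollifiers in $x$ commute with $\mathcal T$. They converge strongly to the identity on $\mathcal V$ and $\mathcal V^*$, by Lemma 2 and duality. After applying them, $\partial_tF\in L^2\mathcal V^*$, so we may also smooth in time. The identities in (a) hold for the approximations and pass to the limit. For the second identity, note that the negative parts converge weakly in $L^2_{t,x}V$ by Lemma 2(b).

For (b), conjugate by $e^{Ct}$ to make $\mathcal A$ coercive. The form
$$\int_0^T\big(-\langle F,\mathcal T\phi\rangle_X+\langle\mathcal AF,\phi\rangle_X\big)\,dt$$
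is continuous in $F\in L^2\mathcal V$. On test functions vanishing near $t=T$, it is coercive for the norm $\|\phi\|_{L^2\mathcal V}+\|\phi(0)\|_X$. Lions' form of the Lax–Milgram lemma [16] gives existence. Part (a) gives uniqueness and the estimate. ∎

Theorem A is the case $\mathcal S=\{f_{\rm in}\}$ of the next proposition.

**Proposition 8.** Let $\mathcal S\subset\mathcal X$ be a compact set of admissible data, with densities at least $\rho_0$ and norms at most $M$. There are $T\in(0,\frac12]$ and $\delta>0$ such that every complex datum in the open $\delta$-neighbourhood $\mathcal U$ of $\mathcal S$ has a unique solution on $[0,T]$. Moreover:

- The map $f_{\rm in}\mapsto F=W_{a(1-t/2)}f$ is holomorphic from $\mathcal U$ to $\mathcal E_T$, and $\|F\|_{L^\infty X}\le M+1$.
- If $f_{\rm in}\ge0$, then $f\ge0$, its density is at least $\rho_0/2$, and it is unique in the class defined with $\beta=0$.

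*Proof.* With $\Gamma$ formed from the weight $W_{a(1-t/2)}$, the equation reads
$$\mathcal TF+\tfrac a2\langle v\rangle^\beta F=\Gamma(F,F).$$
By compactness and uniqueness, it suffices to work near one point $f_\circ\in\mathcal S$.

*Existence.* Put $F_\circ=W_af_\circ$ and $\mathcal A=\frac a2\langle v\rangle^\beta-\Gamma(F_\circ,\cdot)$. Corollary 5 applies, because $F_\circ/W_{a(1-t/2)}\ge f_\circ$. Let $U$ solve $(\mathcal T+\mathcal A)U=0$ with $U(0)=F_\circ$. Given $\epsilon>0$, choose $T$ so that
$$\|U-F_\circ\|_{L^\infty X}+\|U\|_{L^2\mathcal V}\le\epsilon .$$
Writing $F=U+H$, we must solve
$$(\mathcal T+\mathcal A)H=\Gamma(U-F_\circ+H,\,U+H),\qquad H(0)=W_a(f_{\rm in}-f_\circ).$$
On the ball $\|H\|_T\le\epsilon$, the corresponding fixed-point map has size at most $C(\epsilon^2+\delta)$ and Lipschitz constant at most $C\epsilon$. It is a contraction if first $\epsilon$ and then $\delta$ are small. The iterates are continuous polynomials in the datum and converge uniformly, so the limit is holomorphic.

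We also have $\|F-F_\circ\|_{L^\infty X}\le2\epsilon$. This gives the norm bound. Real data give real solutions, and the same estimate gives the density bound.

*Uniqueness.* If $F_2$ is another solution, then $H=F_2-F$ satisfies
$$(\mathcal T+\mathcal A)H=\Gamma(F-F_\circ,H)+\Gamma(H,F_2).$$
The first term on the right is absorbed for small $\epsilon$. Thus $\frac d{dt}\|H\|_X^2\lesssim(1+\|F_2\|_{\mathcal V}^2)\|H\|_X^2$, and $H=0$.

*Positivity.* Let $f_{\rm in}\ge0$, and write
$$\Gamma(F,F)=\Gamma(F_+,F_+)-\Gamma(F_+,F_-)-\Gamma(F_-,F).$$
By (1.1) and $F_+F_-=0$, we have $\langle\Gamma(F_+,F_+),F_-\rangle\ge0$. The density of $f_+$ is at least $\rho_0/2$, so (2.11) applies with $G=F_+$. Together with Lemma 7(a), (2.10) and $\mathcal V\subset L^\infty_xV$, this gives
$$\tfrac d{dt}\|F_-\|_{L^2_{x,v}}^2\lesssim(1+\|F\|_{\mathcal V}^2)\|F_-\|_{L^2_{x,v}}^2 .$$
Hence $F_-=0$.

Now (2.12) applies directly with $G=F(t)$, also when $\beta$ is replaced by $0$. The difference estimate above therefore gives uniqueness in that larger class. ∎

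## 4. Proof of Theorem B

We prove the estimate for every nonnegative datum in $\mathcal U$. Such a datum is a limit in $\mathcal X$ of nonnegative $C_c^\infty$ data. By continuity of the solution map, it suffices to prove uniform bounds for $f_{\rm in}\in C_c^\infty$.

**Step 1: qualitative smoothness.** The map $(y,z)\mapsto f_{\rm in}(x+y,v+z)$ is smooth into $\mathcal X$. For small $(y,z)$, the corresponding solution is $f(t,x+y+tz,v+z)$. This follows from Galilean invariance, Lemma 2, and uniqueness in the class with $\beta=0$.

Differentiating in $(y,z)$ and using Proposition 8, we find that $W_{a(1-t/2)}\partial_x^\alpha\partial_v^{\alpha'}f\in\mathcal E_T$ for all $\alpha,\alpha'$. The same differentiation justifies Leibniz's rule for $Q(f,f)$.

**Step 2: vector fields.** Fix the time $\tau\in(0,T]$ at which we want the estimate. On $[0,\tau]$ put
$$w=W_{a(1-t/(2\tau))},\qquad p(t)=\tau^\lambda(t/\tau)^r,$$
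$$Y=p\,\nabla_v,\qquad Z=p\Big(\nabla_v+\frac t{r+2}\nabla_x\Big).$$
The weight now decreases on the time scale $\tau$; this is what produces the optimal $\lambda$. All constants below are independent of $\tau$.

A direct computation gives
$$t[\mathcal T,Y]=(2r+2)Y-(r+2)Z,\qquad t[\mathcal T,Z]=(r+1)Y-Z .$$
With $\mathbf D=(Y,Z)$, it follows that
$$\begin{aligned}t\operatorname{Re}\langle w[\mathcal T,\mathbf D]h,w\mathbf Dh\rangle_X&=(2r+2)\|wYh\|_X^2-\operatorname{Re}\langle wYh,wZh\rangle_X-\|wZh\|_X^2\\&\le(2r+3)\|wYh\|_X^2 .\end{aligned}\tag{4.1}$$

We claim that, for $k\ge1$ and $\epsilon>0$,
$$\frac kt\|wYh\|_X^2\le\epsilon\|wYh\|^2_{\mathcal V_\tau}+C_\epsilon k^{2r}\|wh\|_{\mathcal V_\tau}^2.\tag{4.2}$$
For $q,y>0$ we have $q\le\epsilon y^{1/r}+C_\epsilon q^{2r}y^{1/r-2}$, as one sees by distinguishing whether $q\le\epsilon y^{1/r}$. Apply this with $q=k\tau/t$ and $y$ the symbol of $\Lambda$:
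$$\frac kt\|wYh\|_X^2\le\frac\epsilon\tau\|\Lambda^{\frac1{2r}}wYh\|_X^2+\frac{C_\epsilon}\tau\Big(\frac{k\tau}t\Big)^{2r}\|\Lambda^{\frac1{2r}-1}wYh\|_X^2 .$$
Since $|\nabla\log w|\lesssim\langle v\rangle^{\beta/2}$,
$$\|\Lambda^{\frac1{2r}-1}wYh\|_X\lesssim(t/\tau)^r\Big(\|\Lambda^{\frac1{2r}}wh\|_X+\|\langle v\rangle^{\beta/2}wh\|_X\Big).$$
The powers of $t/\tau$ cancel, and Lemma 6 gives (4.2).

**Step 3: induction.** The six components of $\mathbf D$ commute. Let $\mathbf D^kf$ be the tensor of all $6^k$ derivatives of order $k$, with the $\ell^2$ norm on its entries. Set
$$x_k=\|w\mathbf D^kf\|_X,\qquad y_k=\|w\mathbf D^kf\|_{\mathcal V_\tau},\qquad e_k=\sup_{[0,\tau]}x_k+\|y_k\|_{L^2(0,\tau)}.$$
Estimate (2.12) with $G=wf$ gives $e_0\le C$.

For $k\ge1$, apply $w\mathbf D^k$ to the equation and pair with $w\mathbf D^kf$. Use (2.12) for the term $Q(f,\mathbf D^kf)$. Use (4.1) and (4.2), with $h=\mathbf D^{k-1}f$, for the $k$ commutator terms. Use the first part of Corollary 5 for the remaining Leibniz terms. This gives
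$$\frac d{dt}x_k^2+c\,y_k^2\le Cx_k^2+Ck^{2r}y_{k-1}^2+C\Big(\sum_{j=1}^k\binom kjx_jy_{k-j}\Big)^2 .$$
The term $j=k$ contributes $Cy_0^2x_k^2$, and $\int y_0^2\,dt\le C$. Gronwall's lemma yields
$$e_k\le Cx_k(0)+Ck^re_{k-1}+C\sum_{j=1}^{k-1}\binom kje_je_{k-j}.\tag{4.3}$$

Here $x_k(0)=0$. For later use we assume only $x_k(0)\le C^k(k!)^r$. Since $r\ge1$, the numbers $d_k=e_k/(k!)^r$ satisfy
$$d_k\le C^{k+1}+Cd_{k-1}+C\sum_{j=1}^{k-1}d_jd_{k-j}.$$
For $0<z\le1/(2C)$, the sums $\Sigma_n=\sum_{k=1}^nd_kz^k$ then obey
$$\Sigma_n\le C'z+Cz\Sigma_{n-1}+C\Sigma_{n-1}^2 .$$
For small $z$, induction gives $\Sigma_n\le1/(4C)$ for all $n$. Hence $e_k\le C_1^{k+1}(k!)^r$.

At $t=\tau$ we have $w=W_{a/2}$, $\tau^\lambda\nabla_v=Y$ and $\tau^{1+\lambda}\nabla_x=(r+2)(Z-Y)$. This proves Theorem B. ∎

**Lemma 9 (propagation).** Let $\beta>0$ and $r'\ge1$, and let $f$ be as above. If $f(t_0)\in G_x^{r'}$ for some $t_0\in(0,T)$, then $f(T)\in G_x^{r'}$.

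*Proof.* Let $\bar w=W_{(a/8)(1-t/2)}$. Integration by parts gives
$$\|\bar w\,\partial_x^\alpha f(t_0)\|_X^2\le\|\partial_x^{2\alpha}f(t_0)\|_X\,\|\bar w^2f(t_0)\|_X\le C^{|\alpha|+1}(|\alpha|!)^{2r'}.$$
The bounds on $e_k$ with $\tau=T$ show that $\bar w\nabla_x^kf\in L^\infty X\cap L^2\mathcal V$ on $[t_0,T]$. So we may repeat Step 3 on that interval with the weight $\bar w$ and $\mathbf D=\nabla_x$. There is no commutator, and (4.3) holds without its second term. The same majorant argument, with $r'$ in place of $r$, gives the claim. ∎

## 5. Proof of Theorem C

We linearize at the Maxwellians $\nu\mu$ and let the density parameter $\nu$ be complex. For very small $\nu$, a wave packet is barely damped. Holomorphy in $\operatorname{Re}\nu>0$ then limits the damping for $\nu$ near $1$. Holomorphy of the solution map transfers this lower bound to the nonlinear equation.

We use the two-constants theorem [17] in the following form. Let $\Omega$ be a half-plane or a bounded convex domain, and let $I\subset\Omega$ be a compact segment. If $\Phi$ is holomorphic on $\Omega$, with values in a Banach space and $\|\Phi\|\le1$, then
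$$\|\Phi(z)\|\le\Big(\sup_I\|\Phi\|\Big)^{\omega(z)}.\tag{5.1}$$
Here $\omega$ is the harmonic measure of $I$ in $\Omega\setminus I$, extended by $1$ on $I$. It is continuous and positive on $\Omega$.

Let $\mu=e^{-\frac32a\langle v\rangle^2}$. Apply Proposition 8 to the segment $\mathcal S$ joining $\mu$ and $f_\circ$, and take $T$ rational. Set
$$\mathcal K=\{f_{\rm in}\ge0:\operatorname{dist}_{\mathcal X}(f_{\rm in},\mathcal S)\le\delta/2\},\qquad I=\Big[1,\,1+\frac\delta{4\|\mu\|_{\mathcal X}}\Big].$$
For $0<t\le T$ and $\xi\in\mathbb Z^3\setminus\{0\}$, let $S_{t,\xi}(f_{\rm in})\in L^2_v$ be the $\xi$-th Fourier coefficient of $f(t)$. These maps are holomorphic and uniformly bounded on $\mathcal U$. For $R\ge2$, put
$$\Psi=\log(R\langle\xi\rangle)+R^\beta+tR^\gamma(R+t|\xi|)^{2s}.$$

**Proposition 10.** For every nonempty relatively open $\mathcal O\subset\mathcal K$ there is $C_{\mathcal O}$ such that, for all $t,\xi,R$ as above,
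$$\sup_{\mathcal O}\|S_{t,\xi}\|\ge e^{-C_{\mathcal O}\Psi}.$$

*Proof.* **Step 1: the linearized equation.** On $\mathcal H=L^2(\mu\,dv)$ consider the nonnegative Hermitian form
$$\mathfrak a(g,\phi)=\tfrac14\iiint B\,\mu(v)\mu(u)\,[g]\,\overline{[\phi]},\qquad [g]=g(v')+g(u')-g(v)-g(u).$$
It is closable on $C_c^\infty$ by Fatou's lemma. Let $\mathcal D$ be the domain of its closure. The collision symmetries give
$$\mathfrak a(g,\phi)=-\langle Q(\mu,\mu g)+Q(\mu g,\mu),\phi\rangle .$$

Let $\tilde w=\langle v\rangle^{10}e^{a(1-t/2)\langle v\rangle^2}$, and let $\tilde V$ be the space $V$ for $\beta=2$. For $t\le\frac12$, the function $\tilde w^{-2}\mu^{-1}$ satisfies the hypothesis of Lemma 2(a). So (2.10) and density give
$$\|g\|_{\mathcal D}+\|\langle v\rangle g\|_{\mathcal H}\lesssim\|\tilde w\mu g\|_{\tilde V}.\tag{5.2}$$

For $\nu\in I$, the derivative of the solution map at $\nu\mu$ solves
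$$\mathcal Th=\nu\big(Q(\mu,h)+Q(h,\mu)\big).$$
By Corollary 5 and Lemma 7, this equation is uniquely solvable in each of our weighted classes. Indeed, the second term on the right is of lower order, being bounded from $X$ to $\mathcal V^*$.

Take the datum $h_{\rm in}=e^{i\xi\cdot x}\mu g_{\rm in}$ with $g_{\rm in}\in C_c^\infty$. By uniqueness, $h$ belongs to the class with $\beta=2$ and has the form $e^{i\xi\cdot x}\mu g^\nu$. By (5.2), $g^\nu\in L^2_t\mathcal D$ and $\langle v\rangle g^\nu\in L^2_t\mathcal H$. With $\mathcal L:\mathcal D\to\mathcal D^*$ the operator of $\mathfrak a$,
$$\partial_tg^\nu+i\,v\cdot\xi\,g^\nu+\nu\mathcal Lg^\nu=0.\tag{5.3}$$

**Step 2: a wave packet.** Split $v=(v_\parallel,v_\perp)$ along the direction $\xi/|\xi|$. Fix a nonzero smooth $\chi\ge0$ supported in the unit ball, and put
$$g_{\rm in}=A_R\,\chi\big(R(v_\parallel-R),v_\perp\big),$$
with $A_R>0$ chosen so that $\|g_{\rm in}\|_{\mathcal H}=1$. On the support $\Omega_R$ of $g_{\rm in}$ we have $|v|^2=R^2+O(1)$. Hence $\mu\simeq\mu_R:=e^{-\frac32aR^2}$ there.

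Let $g^0(t')=e^{-it'v\cdot\xi}g_{\rm in}$ for $0\le t'\le t$, and let $L=R+t|\xi|$. We claim that
$$\mathfrak a(g^0,g^0)\lesssim R^\gamma L^{2s}.\tag{5.4}$$
By the collision symmetries,
$$\mathfrak a(g^0,g^0)\le2\iiint_{v\in\Omega_R}B\,\mu(v)\mu(u)\,|g^0(v')-g^0(v)|^2 .$$
Write $v'-v=-s_\theta^2(v-u)+\frac12\sin\theta\,|v-u|\,n$, with $n$ a unit vector orthogonal to $v-u$. Then $|v-u|\,|n_\parallel|\le|(v-u)_\perp|$. So for $v\in\Omega_R$ and $\theta\le1/R$,
$$|v'_\parallel-v_\parallel|\lesssim\theta\langle u\rangle,\qquad |v'-v|\lesssim R\theta\langle u\rangle .$$
The Lipschitz constant of $g^0$ is $O(A_RL)$ in $v_\parallel$ and $O(A_R)$ in $v_\perp$. Hence
$$|g^0(v')-g^0(v)|\lesssim A_R\min(1,L\theta\langle u\rangle),$$
and this bound is trivial for $\theta>1/R$. Integrating its square against $b$ gives $O(A_R^2L^{2s}\langle u\rangle^{2s})$. Finally,
$$\int|v-u|^\gamma\langle u\rangle^{2s}\mu(u)\,du\lesssim R^\gamma,\qquad A_R^2\mu_R|\Omega_R|\simeq1.$$
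This proves (5.4).

**Step 3: complex density.** For $j\ge2R$, let $g_j^\nu$ solve (5.3) with datum $g_{\rm in}$ and with $v\cdot\xi$ replaced by the bounded function $v\cdot\xi\,\mathbf 1_{|v|\le j}$.

For every $\operatorname{Re}\nu>0$ this is a standard parabolic problem in the triple $\mathcal D\subset\mathcal H\subset\mathcal D^*$ [16]. The operator defining it is invertible and affine in $\nu$, so $g_j^\nu$ is holomorphic in $\nu$. Since $\mathfrak a$ is Hermitian and nonnegative, $\|g_j^\nu\|_{\mathcal H}\le1$. Thus
$$\Phi_j(\nu)=\big(g_j^\nu(t),g^0(t)\big)_{\mathcal H}$$
is holomorphic and bounded by $1$ on the right half-plane.

For real $\nu>0$,
$$\frac d{dt'}\|g_j^\nu-g^0\|_{\mathcal H}^2=-2\nu\operatorname{Re}\mathfrak a(g_j^\nu,g_j^\nu-g^0)\le\frac\nu2\,\mathfrak a(g^0,g^0).$$
Put $K=1+\int_0^t\mathfrak a(g^0,g^0)\,dt'$ and $\nu_0=1/(2K)$. Then $|\Phi_j(\nu_0)|\ge\frac12$. By (5.4), $K\lesssim\Psi$.

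For $\nu\in I$, the energy estimate gives
$$\|g_j^\nu(t)-g^\nu(t)\|_{\mathcal H}\le\int_0^t\|v\cdot\xi\,\mathbf 1_{|v|>j}\,g^\nu\|_{\mathcal H}\,dt'\longrightarrow0 .$$
By Montel's theorem, a subsequence of $\Phi_j$ converges to a holomorphic function $\Phi$ satisfying
$$|\Phi|\le1,\qquad|\Phi(\nu_0)|\ge\tfrac12,\qquad\Phi(\nu)=\big(g^\nu(t),g^0(t)\big)_{\mathcal H}\quad(\nu\in I).$$

Harnack's inequality in the disc $|\nu-\frac12|<\frac12$ gives $\omega(\nu_0)\ge\nu_0\,\omega(\frac12)$. So (5.1) yields some $\nu\in I$ with $|\Phi(\nu)|\ge e^{-CK}$. For this $\nu$,
$$\|DS_{t,\xi}(\nu\mu)h_{\rm in}\|=\|\mu g^\nu(t)\|\ge\frac{|\Phi(\nu)|}{\|g_{\rm in}\|}\gtrsim\mu_R^{1/2}e^{-CK}.\tag{5.5}$$

Now write $e^{i\xi\cdot x}=(1+\cos\xi\cdot x)+i(1+\sin\xi\cdot x)-(1+i)$. This expresses $h_{\rm in}$ as a combination of three nonnegative functions. Each has $\mathcal X$-norm at most $C\langle\xi\rangle^mR^{10}e^{CR^\beta}\mu_R^{1/2}$. The factor $\mu_R^{1/2}$ cancels against the one in (5.5). Hence there is $h_+\ge0$ with
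$$\|h_+\|_{\mathcal X}=\delta/4,\qquad\|DS_{t,\xi}(\nu\mu)h_+\|\ge e^{-C\Psi}.\tag{5.6}$$

**Step 4: the nonlinear equation.** For $f_1,f_2\in\mathcal K$, the function
$$z\mapsto S_{t,\xi}\big(f_1+z(f_2-f_1)\big)$$
is holomorphic and uniformly bounded on a fixed complex neighbourhood of $[0,1]$.

First take $f_1=\nu\mu$ and $f_2=\nu\mu+h_+$, which both lie in $\mathcal K$. Apply (5.1) to the segment $[0,1]$, and then Cauchy's estimate at $z=0$. This gives
$$\|DS_{t,\xi}(\nu\mu)h_+\|\le C\Big(\sup_{\mathcal K}\|S_{t,\xi}\|\Big)^{\vartheta}$$
with a fixed $\vartheta>0$.

Next fix $f_1\in\mathcal O$ and let $f_2\in\mathcal K$ be arbitrary. Since $\mathcal K$ is bounded and convex, $f_1+z(f_2-f_1)\in\mathcal O$ for $0\le z\le z_0$, where $z_0>0$ does not depend on $f_2$. Applying (5.1) to the segment $[0,z_0]$ gives
$$\sup_{\mathcal K}\|S_{t,\xi}\|\le C\Big(\sup_{\mathcal O}\|S_{t,\xi}\|\Big)^{\vartheta_{\mathcal O}},\qquad\vartheta_{\mathcal O}>0 .$$
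None of these constants depends on $t$, $\xi$ or $R$. Combining the two bounds with (5.6) proves the proposition. ∎

**Proof of Theorem C.** The set $\mathcal K$ is a complete metric space. By Baire's theorem, it suffices to cover the exceptional data by countably many closed sets with empty interior.

Property $E(r',\lambda')$ implies that, for some integer $n\ge1/T$,
$$\|S_{t,\xi}(f_{\rm in})\|\le n\exp\Big(-\tfrac1n\big(t^{1+\lambda'}|\xi|\big)^{1/r'}\Big)\quad\text{for all }\xi\ne0,\ 0<t\le\tfrac1n.\tag{5.7}$$
For fixed $n,r',\lambda'$, this condition defines a closed subset of $\mathcal K$. By monotonicity, we need only consider rational $\lambda'$ and, in part 1, integer $r'$.

For part 1, take $R=2$ and $|\xi|\simeq t^{-1-1/(2s)}$. Then $\Psi\lesssim\log(1/t)$, so the lower bound of Proposition 10 is a power of $t$. When $\lambda'<\frac1{2s}$, the right side of (5.7) tends to zero faster than every power of $t$. So the set defined by (5.7) has empty interior.

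For part 2, fix $t$, put $\rho=t|\xi|$, and let $|\xi|$ be large.

- In row I, choose $R=(t\rho^{2s})^{1/(\beta-\gamma)}$. Then $R\le\rho$, because $\beta-\gamma\ge2s$.
- In row II, choose $R=\rho$. Then $R^\beta=o(\rho^{\gamma+2s})$, because $\beta<\gamma+2s$.

In both cases, with $C$ independent of $t$,
$$\Psi\le C\big(t^{1+\lambda}|\xi|\big)^\kappa\qquad\text{for }|\xi|\ge\xi_0(t).\tag{5.8}$$

Suppose (5.7) holds on an open set with $r'=1/\kappa$ and $\lambda'<\lambda$. Using Proposition 10 and (5.8), and letting $|\xi|\to\infty$, we get $t^{(\lambda'-\lambda)\kappa}\le C'n$ for all small $t$. This is impossible.

Next, if $f(t)\in G_x^{r'}$ with $r'<1/\kappa$, then for some integer $n$,
$$\|S_{t,\xi}(f_{\rm in})\|\le n\,e^{-|\xi|^{\kappa+1/n}}\qquad\text{for all }\xi\ne0.$$
For each $n$ and each rational $t$, this defines a closed set. It has empty interior by Proposition 10 and (5.8).

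Finally, let $\beta>0$ and $\kappa<1$, and suppose $f(t_0)\in G_x^{r'}$ for some $t_0\in(0,T)$ and $r'<1/\kappa$. We may assume $r'\ge1$. Lemma 9 gives $f(T)\in G_x^{r'}$, which has just been excluded because $T$ is rational. ∎

## References

1. L.-B. He, J. Ji, W.-X. Li, *On the Boltzmann equation with soft potentials: existence, uniqueness and smoothing effect of mild solutions*, arXiv:2410.13205.
2. J.-L. Chen, W.-X. Li, C.-J. Xu, *Sharp regularization effect for the non-cutoff Boltzmann equation with hard potentials*, Ann. Inst. H. Poincaré C 42 (2025), 933–970.
3. W.-X. Li, L. Liu, H. Wang, *On the radius of analyticity and Gevrey regularity for the Boltzmann equation*, arXiv:2601.13560.
4. C. Henderson, S. Snelson, A. Tarfulea, *Classical solutions of the Boltzmann equation with irregular initial data*, Ann. Sci. Éc. Norm. Supér. (2025).
5. H.-G. Li, W.-X. Li, C.-J. Xu, *Local well-posedness for the Boltzmann equation with hard potentials*, arXiv:2602.19148.
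6. L.-B. He, J. Ji, *Regularity estimates for the non-cutoff soft potential Boltzmann equation with typical rough and slowly decaying data*, arXiv:2305.05856.
7. J.-M. Barbaroux, D. Hundertmark, T. Ried, S. Vugalter, *Gevrey smoothing for weak solutions of the fully nonlinear homogeneous Boltzmann and Kac equations without cutoff for Maxwellian molecules*, arXiv:1509.01444.
8. R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, *Entropy dissipation and long-range interactions*, Arch. Ration. Mech. Anal. 152 (2000).
9. P. Gressman, R. Strain, *Sharp anisotropic estimates for the Boltzmann collision operator and its entropy production*, Adv. Math. 227 (2011).
10. L.-B. He, *Sharp bounds for Boltzmann and Landau collision operators*, Ann. Sci. Éc. Norm. Supér. 51 (2018).
11. C. Imbert, L. Silvestre, *The weak Harnack inequality for the Boltzmann equation without cut-off*, J. Eur. Math. Soc. 22 (2020).
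12. R. Alexandre, Y. Morimoto, S. Ukai, C.-J. Xu, T. Yang, *Regularizing effect and local existence for the non-cutoff Boltzmann equation*, Arch. Ration. Mech. Anal. 198 (2010).
13. P. Clément, S. Li, *Abstract parabolic quasilinear equations and application to a groundwater flow problem*, Adv. Math. Sci. Appl. 3 (1993/94).
14. S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh A 115 (1990).
15. F. Hérau, *Short and long time behavior of the Fokker–Planck equation in a confining potential and applications*, J. Funct. Anal. 244 (2007).
16. J.-L. Lions, *Équations différentielles opérationnelles et problèmes aux limites*, Springer, 1961.
17. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
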